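\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}^n_{\geq}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\OS}{\mathsf{S}}

\title{\bf\large Faces of the Polytope of Degree Partitions\\ of Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree partition of an $r$-uniform hypergraph lists its degrees from largest to smallest. Write $\DP(n,r)$ and $\DS(n,r)$ for the convex hulls of the degree partitions and of the degree sequences of such hypergraphs on $n$ vertices. Bhattacharya, Sivasubramanian, and Srinivasan found the vertices, edges, and facets of $\DP(n,2)$. They asked for the other face numbers and for an extension to hypergraphs. We describe all faces of the weakly decreasing part of an arbitrary symmetric polytope and deduce the following.

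\noindent (i) For every $r$, $\DP(n,r)$ is the weakly decreasing part of $\DS(n,r)$, and its extreme points are the $r$-threshold partitions.

\noindent (ii) Passing to the weakly decreasing part of a symmetric polytope creates a new vertex exactly when some face of positive dimension has its directions spanned by vectors $e_i-e_j$.

\noindent (iii) The face numbers of $\DP(n,2)$ have an explicit rational generating function. The form $P_k(n)2^{n-1-k}$ proposed for the number of $k$-faces is correct only for $k\leq 1$.

\noindent (iv) For fixed $r\geq 3$, the number of $k$-faces of $\DP(n,r)$ is $(n!)^{r-2}e^{O(n)}$, uniformly for $0\leq k<n$.
\end{abstract}

\section{Introduction}

Threshold graphs play an extremal role in the theory of degree sequences (see \cite[Chapter 3]{mp}). Many of the statements that express this role fail for hypergraphs, as Klivans and Reiner \cite{kr} explain. This paper concerns a polyhedral statement that holds for all hypergraphs, and the face structure behind it.

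Let $[n]=\{1,\ldots,n\}$ and let $S(n,r)$ be the set of $r$-subsets of $[n]$. An {\em $r$-graph} is a pair $([n],E)$ with $E\subseteq S(n,r)$. Its {\em degree sequence} is $d(E)=\sum_{X\in E}\chi(X)$, where $\chi(X)\in\R^n$ is the characteristic vector of $X$. Sorting $d(E)$ into weakly decreasing order gives the {\em degree partition}. Let $\DS(n,r)$ and $\DP(n,r)$ be the convex hulls of all degree sequences and of all degree partitions of $r$-graphs on $[n]$. We omit $r$ from the notation when $r=2$.

For $c\in\R^n$ put $c(X)=\sum_{i\in X}c_i$. An $r$-graph is {\em threshold} if $E=\{X : c(X)\geq 0\}$ for some $c$. The degree partitions of such $r$-graphs are the {\em $r$-threshold partitions}, and they form the set $TP(n,r)$. Finally, put $\Rg=\{x\in\R^n : x_1\geq\cdots\geq x_n\}$.

The polytope $\DS(n)$ was studied by Koren \cite{k}, Peled and Srinivasan \cite{ps}, and Stanley \cite{s}, who found all its face numbers. Bhanu Murthy and Srinivasan \cite{bs} showed that the extreme points of $\DS(n,r)$ are the degree sequences of threshold $r$-graphs. Our starting point is the following theorem of Bhattacharya, Sivasubramanian, and Srinivasan. (They state it with the explicit inequalities for $\DS(n)\cap\Rg$.)

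\begin{thm}[\cite{bss}]\label{old}
$\DP(n)=\DS(n)\cap\Rg$, and the set of extreme points of this polytope is $TP(n)$. For $n\geq4$ it has $2^{n-1}$ vertices, $2^{n-2}(2n-3)$ edges, and $(n^2-3n+12)/2$ facets.
\end{thm}

Their proof uses two facts special to graphs: the recursive structure of threshold graphs and the linearized Erd\H{o}s--Gallai inequalities. For $r\geq3$ there is no criterion of Erd\H{o}s--Gallai type. Liu \cite{l} showed that, for $n\geq r+13$, the degree sequences are not the intersection of a lattice and a polytope. Deza, Levin, Meesum, and Onn \cite{dlmo} showed that recognizing them is NP-complete.

Order $S(n,r)$ by comparing the increasing lists of elements componentwise. Let $\OS(n,r)$ be its {\em order polytope}, the convex hull of the characteristic vectors of its order ideals. Let $M(n,r)$ be the matrix with columns $\chi(X)$, $X\in S(n,r)$. The arXiv version of \cite{bss} suggests, on the evidence of a computation with $n=9$ and $r=3$, that the extreme points of $M(n,r)\,\OS(n,r)$ might be exactly the $r$-threshold partitions. Our main result proves this and extends the description in Theorem \ref{old} to every $r$.

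\begin{thm}\label{main}
For $1\leq r\leq n$,
$$\DP(n,r)\;=\;\DS(n,r)\cap\Rg\;=\;M(n,r)\,\OS(n,r),$$
and the set of extreme points of this polytope is $TP(n,r)$. For $r<n$ its facets are given by $x_i\geq x_{i+1}$, $1\leq i<n$, and by
\begin{equation}\label{fac}
c\cdot x\;\leq\sum_{X\in S(n,r)}\max(c(X),0),
\end{equation}
where $c$ runs, up to positive multiples, over the nonzero vectors in $\Rg$ for which the $\chi(X)$ with $c(X)=0$ span a hyperplane.
\end{thm}

In particular, the volume of $\DS(n,r)$ is $n!$ times that of $\DP(n,r)$.

Theorem \ref{main} is a case of a general fact. Call a polytope $P\subseteq\R^n$ {\em symmetric} if it is invariant under permutations of the coordinates. Following \cite{bss}, call $P_l=P\cap\Rg$ its {\em asymmetric part}. Examples in \cite{bss} show that $P_l$ can have extreme points that are not extreme in $P$. We determine exactly when this happens. The {\em direction space} $U(F)$ of a face $F$ is the span of the differences of its points. A {\em root face} is a face of positive dimension whose direction space is spanned by vectors of the form $e_i-e_j$, where $e_1,\ldots,e_n$ is the standard basis.

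\begin{thm}\label{gen}
Let $P\subseteq\R^n$ be a symmetric polytope.\\
(i) Every extreme point of $P_l$ is an extreme point of $P$ if and only if $P$ has no root face.\\
(ii) If $x_1+\cdots+x_n$ is nonconstant on every edge of $P$, then $P$ has no root face. When $P$ is a zonotope the converse also holds.
\end{thm}

We obtain this from a description of the whole face lattice of $P_l$ (Theorem \ref{faces}). Intersections of this kind have been studied for general reflection groups. For weight polytopes, Besson, Jeralds, and Kiers \cite{bjk} found the vertices, and Burrull, Gui, and Hu \cite{bgh} found the combinatorial type in the regular case. Gui \cite{gui} treats invariant simplicial fans. Gong \cite{go} describes the facets in general, and the other faces when no vertex of $P$ lies on a reflecting hyperplane. The polytope $\DS(n,r)$ does have such vertices, for instance the origin. We use an observation that appears in Vinberg \cite{v} and in \cite{go}: a reflection preserves a face exactly when it fixes a relative interior point of that face. The idea of averaging over blocks of coordinates is already present in \cite{bss}.

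Next we count faces. Let $f_k(n,r)$ be the number of $k$-dimensional faces of $\DP(n,r)$, the polytope itself included, and put $f_k(n)=f_k(n,2)$. The authors of \cite{bss} ask for all the $f_k(n)$, and whether $f_k(n)=P_k(n)2^{n-1-k}$ for a polynomial $P_k$.

\begin{thm}\label{fv}
With $u=1+t$ we have
$$1+\sum_{n\geq1}\sum_{k\geq0}f_k(n)\,t^kx^n=\frac{(1-x)(1-ux)^2+tu^2x^3(1-ux)}{(1-2x)(1-ux)^2-tx^2}.$$
For each $k$ there are unique polynomials $P_k,Q_k$ such that
$$f_k(n)=P_k(n)\,2^{n-1-k}+Q_k(n)\qquad (n\geq2).$$
The leading term of $P_k$ is $(2n)^k/k!$. We have $Q_0=Q_1=0$, and for $k\geq2$ the leading term of $Q_k$ is $2(-1)^{k+1}n^{2k-3}/(2k-3)!$.
\end{thm}

So the proposed form is correct for vertices and edges and fails for every $k\geq2$. For example,
\begin{equation}\label{f2}
f_2(n)=2^{n-2}(n^2-6n+16)-2n-4 .
\end{equation}
We also answer the question in \cite{bss} about the join irreducible threshold partitions on a face (Theorem \ref{ji}).

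For graphs there are exponentially many vertices and only quadratically many facets. For $r\geq3$ all the face numbers have the same superexponential order of growth.

\begin{thm}\label{asy}
Fix $r\geq3$. There are constants $a,A>0$ such that, for all $n>r$ and $0\leq k\leq n-1$,
$$a^n\,(n!)^{r-2}\;\leq\; f_k(n,r)\;\leq\; A^n\,(n!)^{r-2}.$$
\end{thm}

We do not determine the exponential factor here, nor do we have exact face numbers for $r\geq3$. We also do not know whether the graph case has the following integral strengthening: is every integer point of even sum in $m\,\DP(n)$ a sum of $m$ degree partitions?

Section 2 collects standard facts about threshold hypergraphs. Section 3 describes the faces of $P_l$ and proves Theorem \ref{gen}. Theorems \ref{main}, \ref{fv}, and \ref{asy} are proved in Sections 4, 5, and 6.

\section{Threshold hypergraphs}

For a polytope $P$ and a vector $c$, let $F_c$ be the face of $P$ on which $c\cdot x$ is maximal. Faces are always nonempty. Let $s_i$ be the transposition of $i$ and $i+1$.

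The polytope $\DS(n,r)$ is the image of the unit cube under $M(n,r)$. It is therefore the zonotope $\sum_X[0,\chi(X)]$. The next lemma is the usual description of the faces of a zonotope \cite[Section 7.3]{z}, and part (ii) is in \cite{bs}.

\begin{lemma}\label{zon}
(i) The faces of $\DS(n,r)$ are
$$F_c=\sum_{c(X)>0}\chi(X)+\sum_{c(X)=0}[0,\chi(X)].$$
We have $F_c=F_{c'}$ if and only if $c(X)$ and $c'(X)$ have the same sign ($+$, $0$, or $-$) for all $X$. The space $U(F_c)$ is spanned by the $\chi(X)$ with $c(X)=0$.\\
(ii) The extreme points of $\DS(n,r)$ are the degree sequences of the threshold $r$-graphs. \hfill$\Box$
\end{lemma}

\begin{lemma}\label{ideal}
(i) If $E$ is an order ideal of $S(n,r)$, then $d=d(E)$ lies in $\Rg$. Moreover, $d_i=d_{i+1}$ if and only if $s_iE=E$.\\
(ii) Every $r$-threshold partition is $d(E)$ for some order ideal $E$.
\end{lemma}
\begin{proof}
(i) The map $s_i$ injects the edges containing $i+1$ but not $i$ into the edges containing $i$ but not $i+1$. It is onto exactly when $d_i=d_{i+1}$.

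(ii) Relabel a threshold $r$-graph so that its weight vector $c$ lies in $\Rg$. Then $X\leq Y$ implies $c(X)\geq c(Y)$, so the edge set is an order ideal. By (i) its degree sequence is its degree partition.
\end{proof}

\section{Averaging over the stabilizer of a face}

Throughout this section $P\subseteq\R^n$ is a symmetric polytope. Write $F^\circ$ for the relative interior of a face $F$. Two faces whose relative interiors meet are equal. Hence a permutation that fixes a point of $F^\circ$ maps $F$ to itself.

Call $F$ {\em decreasing} if $F^\circ$ meets $\Rg$. Every face can be carried to a decreasing face by a permutation.

\begin{lemma}\label{dec}
The decreasing faces of $P$ are the faces $F_c$ with $c\in\Rg$.
\end{lemma}
\begin{proof}
Let $F=F_c$, with $c$ arbitrary, and let $x\in F^\circ$. There are no $i,j$ with $c_i>c_j$ and $x_i<x_j$, since exchanging $x_i$ and $x_j$ would increase $c\cdot x$. So there is a permutation $\pi$ for which both $\pi c$ and $\pi x$ lie in $\Rg$. Note that $\pi F=F_{\pi c}$.

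If $c\in\Rg$, then $\pi c=c$. Hence $\pi F=F$ and $\pi x\in F^\circ\cap\Rg$. If instead $x\in\Rg$, then $\pi x=x$, and hence $F=\pi F=F_{\pi c}$.
\end{proof}

Put $\alpha_i=e_i-e_{i+1}$. To a face $F$ we attach three subsets of $[n-1]$:
\begin{align*}
J(F)&=\{i : s_iF=F\},\\
N(F)&=\{i : x_i=x_{i+1}\text{ for all }x\in F\},\\
R(F)&=\{i : \alpha_i\in U(F)\}.
\end{align*}
For $J\subseteq[n-1]$, let $C_J$ be the set of $x\in\Rg$ with $\{i : x_i=x_{i+1}\}=J$. The sets $C_J$ are the relative interiors of the faces of the cone $\Rg$. The {\em blocks} of $J$ are the intervals obtained by cutting $[n]$ between $i$ and $i+1$ for each $i\notin J$.

\begin{lemma}\label{meet}
Let $F$ be a decreasing face.\\
(i) $J(F)$ is the disjoint union of $N(F)$ and $R(F)$.\\
(ii) $F^\circ$ meets $C_J$ if and only if $N(F)\subseteq J\subseteq J(F)$.
\end{lemma}
\begin{proof}
(i) If $i\in N(F)$, then $s_i$ fixes $F$ pointwise and $\alpha_i$ is orthogonal to $U(F)$. So $i\in J(F)\setminus R(F)$. If $i\in R(F)$ and $F=F_c$, then $c\cdot\alpha_i=0$. So $s_ic=c$ and $i\in J(F)$. Finally, let $i\in J(F)\setminus N(F)$ and choose $x\in F$ with $x_i\neq x_{i+1}$. Then $x-s_ix$ is a nonzero multiple of $\alpha_i$ lying in $U(F)$, so $i\in R(F)$.

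(ii) (only if) Let $x\in F^\circ\cap C_J$. Clearly $N(F)\subseteq J$. For $i\in J$ the transposition $s_i$ fixes $x$, and so $i\in J(F)$.

(if) Take $x\in F^\circ\cap\Rg$. Let $b$ be the average of $x$ over the group generated by the $s_i$ with $i\in J(F)$. This group preserves the convex set $F^\circ$, so $b\in F^\circ$. The vector $b$ is obtained by averaging the coordinates of $x$ within each block of $J(F)$. Thus $b\in\Rg$ and $b_i=b_{i+1}$ for $i\in J(F)$. By the part already proved, $b_i>b_{i+1}$ for all other $i$.

The vectors $\alpha_i$, $i\in R(F)$, are linearly independent. So their span contains a vector $v$ with
$$v\cdot\alpha_i=0\ \text{ for } i\in R(F)\cap J,\qquad v\cdot\alpha_i=1\ \text{ for } i\in R(F)\setminus J.$$
Since $v\in U(F)$, we also have $v\cdot\alpha_i=0$ for $i\in N(F)$. For small $\varepsilon>0$ the point $b+\varepsilon v$ lies in $F^\circ\cap C_J$.
\end{proof}

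For a decreasing face $F$ and a subset $K\subseteq R(F)$, define
$$G(F,K)=\{x\in F\cap\Rg \;:\; x_i=x_{i+1}\text{ for all }i\in K\}.$$

\begin{thm}\label{faces}
The map $(F,K)\mapsto G(F,K)$ is a bijection from the set of pairs with $F$ a decreasing face of $P$ and $K\subseteq R(F)$ to the set of faces of $P_l$. The relative interior of $G(F,K)$ is $F^\circ\cap C_{N(F)\cup K}$, and
$$\dim G(F,K)=\dim F-\#K.$$
We have $G(F,K)\subseteq G(F',K')$ if and only if $F\subseteq F'$ and $K'\subseteq N(F)\cup K$.
\end{thm}
\begin{proof}
The nonempty sets $F^\circ\cap C_J$ partition $P_l$. Each of them is the relative interior of $F\cap\overline{C_J}$, which is a face of $P_l$. So these sets are the relative interiors of all the faces of $P_l$. By Lemma \ref{meet}, $F^\circ\cap C_J$ is nonempty exactly when $F$ is decreasing and $J=N(F)\cup K$ with $K\subseteq R(F)$. In that case $F\cap\overline{C_J}=G(F,K)$. This proves the first two assertions.

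Since the relative interiors of $F$ and $\overline{C_J}$ meet, the direction space of $G(F,K)$ is
$$\{v\in U(F) : v\cdot\alpha_i=0\text{ for all }i\in J\}.$$
The conditions with $i\in N(F)$ hold on all of $U(F)$. The vectors $\alpha_i$ with $i\in K$ are independent and lie in $U(F)$, so they impose $\#K$ independent conditions. This gives the dimension.

For the last assertion, take $x\in F^\circ\cap C_J$. Then $G(F,K)\subseteq G(F',K')$ if and only if $x\in G(F',K')$. This says that $F\subseteq F'$ and $K'\subseteq J$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{gen})]
(i) We always have $\#R(F)\leq\dim F$. By Theorem \ref{faces}, the extreme points of $P_l$ are therefore the points $G(F,R(F))$, where $F$ is a decreasing face for which the $\alpha_i$, $i\in R(F)$, span $U(F)$. Such a point lies in $F^\circ$. If it is not extreme in $P$, then $\dim F>0$ and $F$ is a root face.

Conversely, let $F$ be a root face. After a permutation we may assume that $F=F_c$ with $c\in\Rg$. Suppose that $e_i-e_j\in U(F)$ with $i<j$. Then $c_i=c_j$, so $c$ is constant on $\{i,\ldots,j\}$. Every permutation of this interval therefore preserves $F$ and $U(F)$. Hence $\alpha_i,\ldots,\alpha_{j-1}$ lie in $U(F)$, and their sum is $e_i-e_j$. It follows that the $\alpha_h$, $h\in R(F)$, span $U(F)$. So $G(F,R(F))$ is an extreme point of $P_l$. It lies in $F^\circ$ and is thus not extreme in $P$.

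(ii) A root face contains an edge, and the coordinate sum is constant on that edge. This proves the first statement.

Now let $P$ be a zonotope with an edge on which the coordinate sum is constant. This edge is parallel to a nonzero generator $v$ of $P$, and $v$ has coordinate sum $0$. Let $F=F_{(1,\ldots,1)}$. Then $U(F)$ contains $v$, is invariant under permutations, and lies in the hyperplane of vectors with sum $0$. Choose $i,j$ with $v_i\neq v_j$. Subtracting from $v$ its image under the transposition of $i$ and $j$ shows that $e_i-e_j\in U(F)$. By symmetry $U(F)$ contains all such differences, and so it is the whole hyperplane. Thus $F$ is a root face.
\end{proof}

\section{Extreme points and facets of $\DP(n,r)$}

\begin{proof}[Proof (of Theorem \ref{main})]
Let $P=\DS(n,r)$. By Lemma \ref{zon}, every edge of $P$ is parallel to some $\chi(X)$, whose coordinate sum is $r\neq0$. By Theorem \ref{gen}, every extreme point of $P_l$ is extreme in $P$. Conversely, an extreme point of $P$ lying in $\Rg$ is extreme in $P_l$. By Lemma \ref{zon}(ii), the set of extreme points of $P_l$ is therefore $TP(n,r)$.

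The polytope $M(n,r)\,\OS(n,r)$ is the convex hull of the vectors $d(E)$ with $E$ an order ideal. Lemma \ref{ideal} now gives
$$P_l=\operatorname{conv}TP(n,r)\;\subseteq\; M(n,r)\,\OS(n,r)\;\subseteq\;\DP(n,r)\;\subseteq\; P_l,$$
so all these polytopes are equal.

Let $r<n$. The span of the $\chi(X)$ contains every $e_i-e_j$ and a vector of nonzero sum. Hence $\dim P=n$ and $R(P)=[n-1]$. By Theorem \ref{faces}, the facets of $P_l$ are the faces $G(P,\{i\})$, $1\leq i<n$, and the faces $G(F,\emptyset)$ with $F$ a decreasing facet of $P$. The former are given by $x_i\geq x_{i+1}$. By Lemmas \ref{zon} and \ref{dec}, the latter are given by (\ref{fac}).
\end{proof}

\noindent{\bf Remarks} (i) Fix nonnegative integers $m_1,\ldots,m_n$, and consider hypergraphs in which each $j$-subset may occur as an edge up to $m_j$ times. Their degree sequences have as convex hull a symmetric zonotope $P$ whose generators have positive sum. So the convex hull of their degree partitions is again $P_l$, and its extreme points are the weakly decreasing extreme points of $P$. This covers multigraphs of bounded multiplicity and hypergraphs with edges of mixed sizes.

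\noindent (ii) The situation changes if we prescribe the number of edges of an $r$-graph. The degree sequence polytope then lies in a hyperplane of constant coordinate sum. Unless it is a point, it is itself a root face, by the argument used for Theorem \ref{gen}(ii). Its asymmetric part then has new extreme points.

\section{Faces of $\DP(n)$}

Put $u=1+t$ and $\phi_n=\sum_kf_k(n)t^k$. Thus $\phi_1=1$, and we set $\phi_0=1$. The decomposition used below is an ordered version of the one underlying Stanley's enumeration of the faces of $\DS(n)$ \cite{s}. Compare also the description by Gelfand, Kapranov, and Zelevinsky \cite{gkz} of the Newton polytope of the resultant.

\begin{lemma}\label{rec}
We have $\phi_2=2+t$ and, for $n\geq3$,
$$\phi_n=2\phi_{n-1}+\sum_{m=2}^{n}(m-1)\,t\,u^{m-2}\,\phi_{n-m}+t\,u^{n-1}.$$
\end{lemma}
\begin{proof}
The polytope $\DP(2)$ is a segment. Let $n\geq3$. By Theorems \ref{main} and \ref{faces}, $\phi_n$ is the sum of the weights
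$$\sum_{K\subseteq R(F)}t^{\dim F-\#K}=t^{\dim F-\#R(F)}\,u^{\#R(F)}$$
over the decreasing faces $F$ of $\DS(n)$. By Lemmas \ref{zon} and \ref{dec}, these faces correspond bijectively to the {\em patterns} $(\operatorname{sign}(c_i+c_j))_{i<j}$ of vectors $c\in\Rg$.

We first compute the weight. Let $\Gamma$ be the graph on $[n]$ whose edges are the pairs with $c_i+c_j=0$. Then $U(F_c)$ is the direct sum, over the components of $\Gamma$, of the spans of the vectors $e_i+e_j$ given by their edges. There are three kinds of component.

\begin{itemize}
\item An isolated vertex contributes the zero space.
\item A complete bipartite graph on two intervals $A,B$, with $m\geq2$ vertices in all, contributes the vectors supported on $A\cup B$ with equal sums on $A$ and $B$. This space has dimension $m-1$ and contains exactly $m-2$ of the $\alpha_i$.
\item A complete graph on the interval $\{i : c_i=0\}$, with $m\geq3$ vertices, contributes all vectors supported there. This space has dimension $m$ and contains $m-1$ of the $\alpha_i$.
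\end{itemize}

Only a component of the third kind contributes a unit vector, and there is at most one such component. So $\alpha_i\notin U(F_c)$ when $i$ and $i+1$ lie in different components. The weight of a pattern is therefore a product over components, with factors $1$, $tu^{m-2}$, and $tu^{m-1}$ for the three kinds.

We now distinguish four cases.

(a) $c_1+c_n>0$. Then $c_1+c_j>0$ for all $j>1$. Every pattern on $\{2,\ldots,n\}$ occurs, as we may take $c_1$ large. The total weight is $\phi_{n-1}$.

(b) $c_1+c_n<0$. In the same way the total weight is $\phi_{n-1}$.

(c) $c_1=-c_n>0$. Say that $a$ entries equal $c_1$ and $b$ entries equal $c_n$. The numbers $a$ and $b$ are the degrees of $n$ and $1$ in $\Gamma$, so the pattern determines them. They in turn determine all signs involving one of these $m=a+b$ indices. The other entries have absolute value less than $c_1$, and their pattern is arbitrary. There are $m-1$ pairs $(a,b)$ for each $m$, and each contributes $tu^{m-2}\phi_{n-m}$.

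(d) $c=0$. The weight is $tu^{n-1}$. This pattern does not occur in (c), since here the component of $1$ contains a triangle.
\end{proof}

The first few face numbers are as follows.
$$\begin{array}{c|rrrrrr}
n&f_0&f_1&f_2&f_3&f_4&f_5\\ \hline
3&4&6&4&1&&\\
4&8&20&20&8&1&\\
5&16&56&74&43&11&1\\
6&32&144&240&190&77&15
\end{array}$$

\begin{proof}[Proof (of Theorem \ref{fv})]
Put $\Phi=\sum_{n\geq0}\phi_nx^n$ and
$$B=\frac{tx^2}{(1-ux)^2},\qquad Z=\frac{tu^2x^3}{1-ux}.$$
Lemma \ref{rec} says that $\Phi-1-x=2x(\Phi-1)+B\Phi+Z$. Hence
\begin{equation}\label{gf}
\Phi=\frac{1-x+Z}{1-2x-B}=(1-x+Z)\sum_{j\geq0}\frac{B^j}{(1-2x)^{j+1}},
\end{equation}
which gives the stated generating function.

Let $\Phi_k(x)$ be the coefficient of $t^k$ in $\Phi$. Both $B$ and $Z$ are divisible by $t$. Since $1-ux=(1-x)-tx$, their coefficients as series in $t$ are rational functions of $x$ with poles only at $1$. As $x\to\infty$ these coefficients are $O(1)$ for $B$ and $O(x^2)$ for $Z$. By (\ref{gf}), $\Phi_k$ is rational, has poles only at $1/2$ and $1$, and is $O(x)$ at infinity. Partial fractions now give $f_k(n)=P_k(n)2^{n-1-k}+Q_k(n)$ for $n\geq2$. The polynomials are unique, because $2^n$ does not agree with a rational function of $n$ for all large $n$.

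At $x=1/2$ the pole of highest order comes from the term $j=k$ in (\ref{gf}), namely
$$(1-x)\left(\frac{x}{1-x}\right)^{2k}\frac{1}{(1-2x)^{k+1}}\;\sim\;\frac{1}{2(1-2x)^{k+1}}.$$
This gives the leading term of $P_k$.

To study the pole at $1$, substitute $x=1-y$ and $t=\tau y^2$. Then $1-ux=y\,(1-\tau y(1-y))$. So $B$ and $Z$ become power series in $y$ and $\tau$, with
$$B=\tau+(2\tau^2-2\tau)y+O(y^2),\qquad Z=\tau y+(\tau^2-3\tau)y^2+O(y^3).$$
By (\ref{gf}),
\begin{align*}
\sum_{k\geq0}y^{2k}\,\Phi_k(1-y)\,\tau^k
&=-y\,\frac{1+\tau+(\tau^2-3\tau)y+O(y^2)}{1+\tau+(2\tau^2-2\tau-2)y+O(y^2)}\\
&=-y+\left(\tau-\frac{2}{1+\tau}\right)y^2+O(y^3).
\end{align*}
Comparing coefficients of $\tau^k$, we see that $\Phi_0$ and $\Phi_1$ are regular at $1$. For $k\geq2$ we get
$$\Phi_k(x)\sim 2(-1)^{k+1}(1-x)^{2-2k}\qquad(x\to1).$$
The assertions about $Q_k$ follow.
\end{proof}

Formula (\ref{f2}) follows by expanding (\ref{gf}) to order $t^2$, which gives
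$$\Phi_2(x)=\frac{x^3(4-12x+14x^2-4x^3)}{(1-x)^2(1-2x)^3}.$$

We turn to the vertices on a given face. Recall that $E\mapsto d(E)$ is an isomorphism from the lattice of order ideals of $S(n,2)$ to $TP(n)$, ordered componentwise (see \cite{mp} and \cite[Section 2]{bss}).

Consider a face $G=G(F_c,K)$ of $\DP(n)$, with $c\in\Rg$. Let $A_1,\ldots,A_m$ be the blocks of $K$ from left to right. Since $K\subseteq R(F_c)$, the vector $c$ is constant on each block. For $a\leq b$ let $T_{ab}$ be the set of pairs $i<j$ with $i\in A_a$ and $j\in A_b$. Put $E_+=\{X : c(X)>0\}$ and $E_0=\{X : c(X)=0\}$. Let $Q$ be the set of pairs $(a,b)$ with $\emptyset\neq T_{ab}\subseteq E_0$, ordered componentwise.

\begin{thm}\label{ji}
The map
$$I\;\longmapsto\; d\Bigl(E_+\cup\bigcup_{(a,b)\in I}T_{ab}\Bigr)$$
is an isomorphism from the lattice of order ideals of $Q$ to the lattice of threshold partitions on $G$. The join irreducible elements on $G$ are thus the images of the principal ideals of $Q$.
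\end{thm}
\begin{proof}
Let $E$ be an order ideal of $S(n,2)$. Then $d(E)\in F_c$ if and only if $E_+\subseteq E\subseteq E_+\cup E_0$. By Lemma \ref{ideal}(i), $d(E)$ satisfies the equations indexed by $K$ if and only if $E$ is a union of sets $T_{ab}$.

The function $c(X)$ is weakly decreasing on $S(n,2)$. So a set $E$ between $E_+$ and $E_+\cup E_0$ is an order ideal exactly when $E\cap E_0$ is an order ideal of $E_0$. Finally, for nonempty $T_{ab}$ and $T_{a'b'}$, some element of the first lies weakly below some element of the second if and only if $a\leq a'$ and $b\leq b'$. To see this, compare the least element of $T_{ab}$ with the greatest element of $T_{a'b'}$. The result follows.
\end{proof}

\section{Face numbers of $\DP(n,r)$}

In this section $r\geq3$ is fixed, $n>r$, and implied constants depend only on $r$. We bound the number of faces by counting cells and flats of hyperplane arrangements. This is the classical method for counting threshold functions (see Zuev \cite{zu}).

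\begin{lemma}\label{up}
$\DS(n,r)$ has at most $n^{(r-2)n}e^{O(n)}$ decreasing faces.
\end{lemma}
\begin{proof}
Let $g(N,m)$ be the largest number of sign vectors that $N$ linear forms on $\R^m$ can take. Adding a form splits a cell into at most three cells, and it can do so only if its kernel meets the cell. So $g(N,m)\leq g(N-1,m)+2g(N-1,m-1)$. For $N\geq m$ induction gives
$$g(N,m)\leq\sum_{j=0}^m2^j\binom Nj\leq\left(\frac{2eN}{m}\right)^m.$$

Let $c\in\Rg$ have distinct entries $y_1>\cdots>y_m$. Their multiplicities form one of the $2^{n-1}$ compositions of $n$. The face $F_c$ is determined by this composition and by the signs at $y$ of the forms
$$y_{i_1}+\cdots+y_{i_r}\quad\text{and}\quad y_i-y_j,$$
where all indices range independently over $[m]$. There are at most $2m^r$ such forms, and the family is invariant under permutations of $[m]$. The signs of the differences record the order of the coordinates. So each of the $m!$ strict orders of the coordinates accounts for the same number of sign vectors, and different orders give different sign vectors. The strictly decreasing vectors $y$ therefore have at most
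$$\frac{(4em^{r-1})^m}{m!}\leq(4e^2)^m\,m^{(r-2)m}\leq(4e^2)^n\,n^{(r-2)n}$$
sign vectors. Now sum over the compositions.
\end{proof}

Let $\mathcal H$ be the arrangement of the hyperplanes $\{c : c(X)=0\}$, $X\in S(n,r)$. A {\em flat} of an arrangement is an intersection of some of its hyperplanes. Let $\Lambda$ be the number of one-dimensional flats of $\mathcal H$.

\begin{lemma}\label{lines}
For $0\leq k\leq n-1$, $\DS(n,r)$ has at least $\Lambda$ faces of dimension $k$.
\end{lemma}
\begin{proof}
A real arrangement has at least as many regions as flats. Indeed, delete a hyperplane, and also restrict to it. The numbers of regions of the two smaller arrangements add up to that of the original one, and every flat is a flat of at least one of them. So the claim follows by induction.

By Lemma \ref{zon}, the $k$-faces correspond to the pairs formed by a flat $Y$ of dimension $n-k$ and a region of the restriction of $\mathcal H$ to $Y$. For a given $Y$ there are at least as many regions as one-dimensional flats inside $Y$. Every one-dimensional flat lies in some such $Y$.
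\end{proof}

\begin{lemma}\label{low}
$\log\Lambda\geq(r-1)\,n\log n-O(n)$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. We construct many vectors $c$ that are determined, up to a scalar, by their $r$-sets of sum zero.

Put $q=r-1\geq2$ and $h=\lceil\log_2\log n\rceil$. Define
$$n_j=\left\lfloor\frac{n}{2r(2q)^j}\right\rfloor\ \ (1\leq j\leq h),\qquad m=q^hn_h,\qquad n_0=n-rm-\sum_{j=1}^{h-1}q^jn_j.$$
Then $rm\leq n/\log n$ and $n_0>0$. Also $q^jn_j\leq n2^{-j}$ for $0\leq j\leq h$. Since $(2q)^h$ is at most a fixed power of $\log n$, we have
\begin{equation}\label{size}
n_j\geq\frac{n}{4r(2q)^j}\quad\text{and}\quad n_j^q\geq2n\qquad(1\leq j\leq h).
\end{equation}

Call the numbers $(-q)^i$, $0\leq i<m$, the {\em base values}. As $q\geq2$, distinct sets of base values have distinct sums. Give each base value to $r$ coordinates of $c$. These $rm$ coordinates form the {\em core}, which is the same for all our vectors.

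Take a complete $q$-ary tree whose root has depth $0$ and whose leaves have depth $h$. Distribute the base values among the leaves, $n_h$ to each. Distribute the coordinates outside the core among the other nodes, $n_j$ to each node of depth $j$. Both distributions are fixed once and for all.

We now assign values to the coordinates outside the core, working from the leaves towards the root. A coordinate at a given node receives a value
\begin{equation}\label{rule}
-(v_1+\cdots+v_q),
\end{equation}
where $v_p$ is one of the values at the $p$th child of that node. We require the values at any one node to be distinct.

By induction, every value at a node of depth $j$ is $(-1)^{h-j}$ times a sum of base values, one from each leaf below the node. Different children have disjoint sets of leaves. So different choices of $(v_1,\ldots,v_q)$ use different sets of base values, and give different numbers (\ref{rule}). By (\ref{size}), a coordinate at depth $j$ therefore has at least $n_{j+1}^q-n\geq n_{j+1}^q/2$ admissible values. The logarithm of the number of vectors obtained is at least
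$$\sum_{j=0}^{h-1}q^jn_j\bigl(q\log n-O(j+1)\bigr)=q(n-rm)\log n-O(n)=qn\log n-O(n).$$
These vectors agree on the core, so no two of them are proportional.

It remains to show that each such $c$ spans a flat. Suppose that $z(X)=0$ for every $r$-set $X$ with $c(X)=0$. For $0\leq i<m-1$, any $q$ of the $r$ core coordinates with value $(-q)^i$, together with any one core coordinate with value $(-q)^{i+1}$, form such a set $X$. Varying these choices shows that $z$ is constant on each of the two groups of coordinates, and that the second constant is $-q$ times the first. Thus $z=\lambda c$ on the core, for some scalar $\lambda$. By (\ref{rule}), every other coordinate forms a set of sum zero with $q$ coordinates assigned earlier. Hence $z=\lambda c$ everywhere.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{asy})]
By Theorems \ref{main} and \ref{faces}, each decreasing face of $\DS(n,r)$ accounts for at most $2^{n-1}$ faces of $\DP(n,r)$. Since $n^n=n!\,e^{O(n)}$, the upper bound follows from Lemma \ref{up}.

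For the lower bound, each decreasing $k$-face $F$ gives a $k$-face $G(F,\emptyset)$ of $\DP(n,r)$, and these faces are distinct. Every $k$-face of $\DS(n,r)$ is the image of a decreasing one under a permutation. By Lemmas \ref{lines} and \ref{low},
$$f_k(n,r)\geq\frac{\Lambda}{n!}\geq(n!)^{r-2}e^{-O(n)}.\qedhere$$
\end{proof}

\end{document}
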